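\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{The Kusuoka--Stroock problem for elliptic equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study weak solutions of the equations $\dv(A\nabla u)=0$ whose measurable matrix $A$ is comparable with the matrix of the model operator
\[
\partial_x^2+\Delta_y+f(x)^2\partial_z^2,\qquad (x,y,z)\in\R\times\R^{n-2}\times\R,
\]
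where $f$ vanishes to infinite order at $x=0$. For $n=3$ the model operator is known to be hypoelliptic exactly when $x\ln f(x)\to0$. We prove that the same condition is necessary and sufficient for the local boundedness of all weak solutions of all such equations. Continuity has a different threshold. In every dimension $n\ge3$ we construct bounded discontinuous solutions for $f=\exp(-|x|^{-\sigma})$, and even for $f=\exp(-\ln^{1+\sigma}\frac1{|x|})$, with any $\sigma>0$. We prove continuity when $xf'/f=o(\ln\ln\frac1x)$. For $n=2$ we obtain an intrinsic H\"older estimate with an exponent independent of $f$.
\end{abstract}

\section{Introduction and formulation of main results}

Write the points of $\R^n$, $n\ge2$, as $P=(x,y,z)$, where $x,z\in\R$ and $y\in\R^{n-2}$. For $n=2$ the variable $y$ and all conditions on it are omitted. In an open set $\Omega\subset\{|x|<R\}$ we consider the equation
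\begin{equation}\label{eq}
\dv(A(P)\nabla u)=0,\qquad A=SBS,\qquad S=\operatorname{diag}(1,\dots,1,f(x)).
\end{equation}
Here $B$ is a measurable symmetric matrix with
\begin{equation}\label{ell}
\Lambda^{-1}I\le B(P)\le\Lambda I,\qquad \Lambda=\mathrm{const}\ge1 .
\end{equation}
Equivalently, $A$ is any measurable symmetric matrix comparable with $S^2$. Quasilinear equations with such matrices $A(P,u,\nabla u)$ are therefore included.

The function $f$ is even and continuous, $f(0)=0$, and on $(0,R]$ it is of class $C^2$ with $f'>0$. We put
\[
\ell(x):=\frac{f(x)}{f'(x)},\qquad k(x):=\frac{x}{\ell(x)},\qquad m(x):=f(x)\ell(x),
\]
and assume throughout that
\begin{equation}\label{F}
\ell'\ge0,\qquad \ell'(x)\to0\quad\text{as }x\to0+ .
\end{equation}
Since $f(0)=0$, we have $\ell(0+)=0$, so the local order of vanishing $k(x)$ tends to infinity. Condition \eqref{F} places no upper bound on the flatness of $f$. Our questions are local, and we decrease $R$ so that $R\le1$, $f\le1$ and $\ell'\le\frac1{10}$.

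Set $Du:=S\nabla u=(u_x,\nabla_yu,fu_z)$ and $\En(u,\varphi):=\int BDu\cdot D\varphi$. Let $W(\Omega)$ be the space of $u\in L^2(\Omega)$ with $Du\in L^2(\Omega)$, and let $W_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in it. Mollification in $z$ shows that $H^1$ functions are locally dense in $W$. Hence the usual rules for products and truncations hold.

\begin{definition}
A function $u\in W_{loc}(\Omega)$ is a (weak) subsolution of \eqref{eq} if $\En(u,\varphi)\le0$ for all $0\le\varphi\in C_c^\infty(\Omega)$. It is a supersolution if $-u$ is a subsolution, and a solution if it is both.
\end{definition}

For $B=I$ and smooth $f$ the regularity theory is classical. Fedi\u{\i} \cite{Fe} proved that in the plane the operator is hypoelliptic however flat $f$ is. Kusuoka and Stroock \cite[Theorem 8.41]{KS} found that for $n=3$ it is hypoelliptic if and only if
\begin{equation}\label{KS}
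x\ln f(x)\to0\quad\text{as }x\to0
\end{equation}
(see also \cite{Mo,Ch}). For measurable $B$ and $f$ of finite order, solutions are H\"older continuous by the theorem of Franchi and Lanconelli \cite{FL}. When $f$ is flat, the control balls are not doubling and that theory does not apply. The question matters for quasilinear equations, where the smoothness theorem of Rios, Sawyer and Wheeden \cite{RSW} assumes that the weak solution is continuous.

The closest earlier work is the memoir of Korobenko, Rios, Sawyer and Shen \cite{KRSS}, which is based on Orlicz--Sobolev inequalities. It proves local boundedness for $f=\exp(-|x|^{-\sigma})$ with $\sigma<1$, and shows that boundedness fails for $\sigma\ge1$ if $n\ge3$. Continuity is proved there only for a much weaker degeneracy. In the scale
\[
f_{i,\sigma}(x):=|x|^{(\ln^{(i)}(1/|x|))^\sigma},\qquad \ln^{(i)}=\ln\circ\dots\circ\ln\ \ (i\text{ times}),
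\]
it requires $f\ge f_{3,\sigma}$ with $\sigma<1$.

Two questions thus remain for $n\ge3$, and we know of no earlier answer to either. Does boundedness hold under \eqref{KS} itself? Are the solutions continuous in the range where they are bounded? We answer the first in the three-dimensional setting of \cite{KS}, and the second in all dimensions.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(a)] Let $n=3$ and let \eqref{KS} hold. Then every subsolution of \eqref{eq}, \eqref{ell} is locally bounded above, and so every solution is locally bounded.
\item[(b)] The same is true for any $n$ if $\int_0^R|\ln f(x)|\,dx<\infty$, and for $n=2$ without this condition.
\item[(c)] If $n\ge3$ and \eqref{KS} fails, then the equation with $B=I$ has a solution in a neighbourhood of the origin which is not locally bounded.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T2}
Let $n\ge3$.
\begin{enumerate}
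\item[(a)] If $k(x)=o(\ln\ln\frac1x)$ as $x\to0+$, then every solution of \eqref{eq}, \eqref{ell} is continuous.
\item[(b)] Suppose that for some $p\ge1$
\begin{equation}\label{Dk}
\int_0^R\frac{dx}{x\,k(x)^p}<\infty .
\end{equation}
Then there are a matrix $B$ satisfying \eqref{ell} with $\Lambda=\Lambda(p)$ and a solution $u$ near the origin such that $|u|\le1$ and, for all small $x>0$,
\[
u(x,0,0)\ge\tfrac12,\qquad u(-x,0,0)\le-\tfrac12 .
\]
\end{enumerate}
\end{theorem}

Solutions are continuous off $\{x=0\}$, so these values make sense. The discontinuity cannot be removed by a change on a null set.

\begin{corollary}\label{Cor}
Let $n\ge3$. For $f=\exp(-|x|^{-\sigma})$ and for $f=f_{1,\sigma}$, with any $\sigma>0$, some equation \eqref{eq}, \eqref{ell} has a bounded discontinuous solution. For $f=f_{2,\sigma}$ with $\sigma<1$, and for $f=f_{i,\sigma}$ with $i\ge3$ and any $\sigma>0$, all solutions are continuous.
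\end{corollary}

In the plane, Korobenko and Sawyer \cite{KoS} obtained continuity results by a trace method for $\ln(1/f)$ essentially doubling. The next theorem is a quantitative complement to them. It needs no doubling, and its constants are uniform in $f$.

\begin{theorem}\label{T3}
Let $n=2$ and $Q(r):=\{|x|<r,\ |z-z_0|<m(r)\}$. There are $\alpha>0$ and $C<\infty$, depending only on $\Lambda$, such that every solution in a neighbourhood of $\overline{Q(r)}$, $r\le R/2$, satisfies
\[
\osc_{Q(\rho)}u\le C\Big(\frac\rho r\Big)^\alpha\osc_{Q(r)}u\qquad\text{for all }0<\rho\le r .
\]
\end{theorem}

The idea behind the positive results comes from the work of Shishkov and Yevgenieva \cite{SY} on peaking regimes for parabolic equations. They start from an energy bound which blows up exponentially as $t\to T$, and cut time into layers on which this bound grows by a fixed factor. They then improve the bound by local energy inequalities, in rounds, at the cost of summable shifts of the domain. Here $|x|$ plays the part of $T-t$. The classical interior estimate, which blows up like a power of $1/f(x)$, is the peaking regime, and the shifts are made in $y$ and $z$.

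We combine this scheme with De Giorgi's truncations, the Saint-Venant principle \cite{OY} and Moser's logarithmic inequality. Theorem \ref{T1}(a) also uses Widman's hole filling \cite{Wi}. Theorem \ref{T1}(b) resembles Domar's theorem on subharmonic minorants \cite{Do}, and Theorem \ref{T1}(c) adapts the eigenfunction examples of \cite{Mo,KRSS}. The example in Theorem \ref{T2}(b) was suggested by the trapping of obliquely reflected Brownian motion at a corner \cite{VW}.

\begin{remark}
Two cases are not decided here. For $n\ge4$ we do not know whether \eqref{KS} implies boundedness when $\ln f\notin L^1$. For $n\ge3$ continuity remains open between the two conditions of Theorem \ref{T2}. In the scale $f_{i,\sigma}$ this leaves only $i=2$, $\sigma\ge1$.
\end{remark}

\section{Energy inequalities on a system of layers}

Unless stated otherwise, $C$ and $c$ denote positive constants depending only on $n$ and $\Lambda$. Pointwise inequalities hold almost everywhere. From \eqref{F} we have $\ell(x)\le x/10$, $m'=f(1+\ell')$, and
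\begin{equation}\label{fexp}
f(x)\le f(r)e^{-(r-|x|)/\ell(r)}\le\frac{m(r)}{r-|x|},\qquad |x|<r .
\end{equation}

Fix $r\le R/2$ and define $r=r_0>r_1>\dots\to0$ by $f(r_j)=2^{-j}f(r)$. The $j$-th \emph{layer} is the set $\{r_{j+1}\le|x|\le r_j\}$. Put $\gamma:=f\ell^{n-2}$, and write $\ell_j,m_j,k_j,\gamma_j$ for the values at $r_j$. Since $\int_{r_{j+1}}^{r_j}dx/\ell=\ln2$,
\begin{equation}\label{lay}
0.6\,\ell_j\le r_j-r_{j+1}\le0.7\,\ell_j,\quad
0.9\,\ell_j\le\ell_{j+1}\le\ell_j,\quad
m_{j+1}\le\frac{m_j}2,\quad \gamma_{j+1}\ge2^{-n}\gamma_j .
\end{equation}
Moreover, the integral of $k$ over $(r_{j+1},r_j)$ is at least $r_{j+1}\ln2\ge r_j/2$. Hence
\begin{equation}\label{Y}
\sum_{j\ge0}r_j\le2Y(r),\qquad Y(r):=\int_0^rk(x)\,dx=\int_0^r\ln\frac{f(r)}{f(x)}\,dx .
\end{equation}

Let $\phi$ be a Lipschitz cut-off function. The test functions $\phi^2v$ and $\phi^2/(v+\delta)$ give the standard inequalities
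\begin{align}
\int\phi^2|Dv|^2&\le4\Lambda^2\int v^2|D\phi|^2&&\text{for a subsolution }v\ge0,\label{cac}\\
\int\phi^2|D\ln(v+\delta)|^2&\le4\Lambda^2\int|D\phi|^2&&\text{for a supersolution }v\ge0,\ \delta>0.\label{log}
\end{align}
If $v$ vanishes for $|x|\ge r_j$, then $v^2\le(r_j-|x|)\int v_x^2dx$ for $|x|<r_j$. Together with \eqref{fexp} this gives, for a.e. $(y,z)$,
\begin{equation}\label{poi}
\int v^2dx\le r_j^2\int v_x^2dx,\qquad \int f^2v^2dx\le m_j^2\int v_x^2dx .
\end{equation}

For $P=(x_P,y_P,z_P)$ in the $j$-th layer introduce the cell
\[
T_j(P):=\{|x-x_P|<\ell_j,\ |y-y_P|<\ell_j,\ |z-z_P|<m_j\}.
\]
On this cell $f$ is comparable with $f(r_j)$. After division of $x,y$ by $\ell_j$ and of $z$ by $m_j$, the equation becomes uniformly elliptic there. So the De Giorgi--Moser estimates and Harnack's inequality \cite[Theorems 8.17, 8.20]{GT} hold in cells with constants $C$. In particular, a subsolution $v\ge0$ satisfies
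\begin{equation}\label{mos}
v(P)^2\le\frac{C}{\ell_j^2\gamma_j}\int_{T_j(P)}v^2 .
\end{equation}
By \eqref{lay} the cell reaches beyond $|x|=r_j$. Therefore any $w\in W$ which vanishes for $|x|\ge r_j$ satisfies
\begin{equation}\label{cell}
\int_{T_j(P)}w^2\le C\ell_j^2\int_{T_j(P)}w_x^2 .
\end{equation}

Put $\omega(a,b):=\{|y|<a,\ |z|<b\}$. The words ``over $\omega$'' will mean ``in $(-2r,2r)\times\omega$''. The energy of $v$ over $\omega$ is the integral of $|Dv|^2$ over this set.

\begin{lemma}\label{L1}
There is $N=N(n,\Lambda)\ge1$ with the following property. Let $v\ge0$ be a subsolution over $\omega(a,b)$ with finite energy $E$, and let $v=0$ for $|x|\ge r$. Then for every integer $q\ge0$
\begin{equation}\label{loc}
v^2\le C2^{-q}\frac{E}{\gamma(r)}\quad\text{over}\quad
\omega\big(a-N(qr+Y(r)),\ b-N(q+1)m(r)\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $N_0\ge1$ with $8\Lambda^2N_0^{-2}\le2^{-n-2}$. Let $w\ge0$ be a subsolution over $\omega(a',b')$ which vanishes for $|x|\ge r_j$. Apply \eqref{cac} with a function $\phi(y,z)$ such that $|\nabla_y\phi|\le(N_0r_j)^{-1}$ and $|\phi_z|\le(N_0m_j)^{-1}$, and then apply \eqref{poi}. This shows that the shift
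\begin{equation}\label{shift}
\omega(a',b')\longmapsto\omega(a'-N_0r_j,\ b'-N_0m_j)
\end{equation}
reduces the energy of $w$ at least by the factor $2^{-n-2}$.

First make $q$ shifts with $j=0$, and call the resulting set $\omega_0$. Let $\omega_{j+1}$ be obtained from $\omega_j$ by \eqref{shift}. We construct levels $0=t_0\le t_1\le\dots$ such that $v\le t_j$ for $|x|\ge r_j$ over $\omega_j$, and such that the energy $E_j$ of $v_j:=(v-t_j)_+$ over $\omega_j$ satisfies
\[
E_j\le2^{-q}\,2^{-(n+2)j}E .
\]
This holds for $j=0$. Suppose it holds for some $j$. By \eqref{mos} and \eqref{cell},
\[
v_j\le\delta_j:=(CE_j/\gamma_j)^{1/2}\quad\text{in the $j$-th layer over }\omega_{j+1}.
\]
Put $t_{j+1}=t_j+\delta_j$. Since $|Dv_{j+1}|\le|Dv_j|$, the shift gives $E_{j+1}\le2^{-n-2}E_j$. This completes the induction.

By \eqref{lay}, $\delta_j\le C2^{-j}(2^{-q}E/\gamma_0)^{1/2}$, so the levels $t_j$ are bounded as required. By \eqref{lay} and \eqref{Y}, the total shift is at most $N_0(qr+2Y(r))$ in $y$ and $N_0(q+2)m(r)$ in $z$. Take $N=2N_0$.
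\end{proof}

We call $\kappa$ \emph{admissible} for $r$ if $n=2$ and $\kappa=1$, or if $n\ge3$ and $\kappa\ge\max\{k(r),Y(r)/r\}$. For a constant $K$ put
\[
\Pi:=(-r,r)\times\omega\big(K\kappa r,K\kappa m(r)\big),\qquad
\Pi':=(-r,r)\times\omega\big(\tfrac12K\kappa r,\tfrac12K\kappa m(r)\big).
\]
The \emph{faces} of $\Pi$ are the parts of its boundary on which $x=\pm r$.

\begin{lemma}\label{L2}
There is $K=K(n,\Lambda)\ge8$ with the following property. Let $\kappa$ be admissible, and let $w\in W(\Pi)$ be a subsolution with $w\le1$ in $\Pi$ and $w\le0$ on both faces. Then $w\le\frac14$ in $\Pi'$.
\end{lemma}

\begin{proof}
Extend $w_+$ by zero for $|x|\ge r$. The result $v$ is a subsolution, as one sees by testing with $\varphi\min(w_+/\varepsilon,1)$ and letting $\varepsilon\to0$. By \eqref{cac} and \eqref{fexp}, its energy over $\omega((K\kappa-1)r,(K\kappa-1)m(r))$ is at most
\[
C(K\kappa)^{n-1}r^{n-2}m(r)\Big(\frac1r+\frac1{\ell(r)}\Big)\le C(K\kappa)^{2n}\gamma(r).
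\]
Apply Lemma \ref{L1} with $q=\lfloor K\kappa/(4N)\rfloor$. If $K\ge4(N+1)$, the set in \eqref{loc} covers $\Pi'$. There $v^2\le C2^{-q}(K\kappa)^{2n}$, which is at most $\frac1{16}$ for large $K$.
\end{proof}

From now on $K$ is this constant.

\section{Proof of Theorem \ref{T1}: local boundedness}

It suffices to work near the origin. Let $u$ be a subsolution in a neighbourhood of the closure of $(-2r,2r)\times\omega(a,a)$, where $r\le a/8$. The supremum $t$ of $u$ on the part $|x|\ge r$ of this set is finite. So $v:=(u-t)_+$ is a subsolution which vanishes for $|x|\ge r$.

\medskip
{\bf Part (b).} If $\ln f\in L^1$, then $Y(r)\to0$ as $r\to0$. Choose $r$ so small that $Nm(r)<a/2$ and, if $n\ge3$, also $NY(r)<a/2$. Lemma \ref{L1} with $q=0$ shows that $v$ is bounded near the origin.

\medskip
{\bf Part (a).} Now $n=3$, so $\gamma_j=m_j$. The shifts $r_j$ need not be summable. We therefore replace the constant levels $t_j$ by levels which depend on $(y,z)$. Constants $C_0$ may depend on $u,f,\Lambda,a,r$, but not on $j$ or $P$. Put
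\[
s(y,z):=\frac a2-\max(|y|,|z|),\qquad \omega':=\omega\big(\tfrac34a,\tfrac34a\big),\qquad \mu_j:=\frac1{N_1r_j},
\]
where $N_1=N_1(\Lambda)\ge1$ is fixed below. By \eqref{lay} and \eqref{mos} we have the rough estimate
\begin{equation}\label{rough}
v\le C_02^j\quad\text{in the $j$-th layer over }\omega'.
\end{equation}
We construct numbers $A_{ij}>0$, $i<j$, nondecreasing in $j$, such that
\begin{equation}\label{ind}
v\le\Theta_j:=\sum_{i<j}A_{ij}e^{-\mu_is}\quad\text{for }|x|\ge r_j\text{ over }\omega'.
\end{equation}
For $j=0$ this holds with $\Theta_0=0$. Assume \eqref{ind} and set
\[
w:=(v-\Theta_j)_+,\qquad \Xi:=\sum_{i<j}\mu_iA_{ij}e^{-\mu_is}.
\]
Then $0\le w\le v$, $|D\Theta_j|\le\Xi$, and $w=0$ for $|x|\ge r_j$ over $\omega'$. We claim that for some $\alpha=\alpha(\Lambda)\in(0,\frac12)$
\begin{equation}\label{step}
v\le\Theta_j+Cr_jk_j^{-\alpha}\,\Xi+C_02^je^{-\mu_js}\quad\text{in the $j$-th layer over }\omega'.
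\end{equation}
Where $s<0$ this follows from \eqref{rough}. So let $P$ be a point of the layer with $s(P)\ge0$, say with $x_P>0$, and put $\varepsilon:=e^{-\mu_js(P)}$.

\emph{Step 1: a weighted energy inequality.} Fix a Lipschitz function $0\le\zeta\le1$, supported in $(-\frac34a,\frac34a)$ and equal to $1$ on $[-\frac58a,\frac58a]$. Put
\[
\phi:=\zeta(y)\zeta(z)\exp\Big(-2\mu_j|y-y_P|-\frac{2|z-z_P|}{N_1m_j}\Big).
\]
We have $\mu_i\le\mu_j\le(N_1m_j)^{-1}$ for $i<j$. Also $|y-y_P|+|z-z_P|\ge s(P)$ wherever $\zeta'(y)$ or $\zeta'(z)$ is nonzero. Hence
\begin{gather}
\phi\,\Xi\le\Xi(P)\exp\Big(-\mu_j|y-y_P|-\frac{|z-z_P|}{N_1m_j}\Big),\label{w1}\\
|D\phi|^2\le CN_1^{-2}\phi^2\big(r_j^{-2}+f^2m_j^{-2}\big)+C_0\varepsilon^2 .\label{w2}
\end{gather}
Let $\eta(x,y)$ be Lipschitz with $0\le\eta\le1$. Test the inequality for $v$ with $\eta^2\phi^2w$, and note that $Dv=Dw+D\Theta_j$ on $\{w>0\}$. We get
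\[
\int\eta^2\phi^2|Dw|^2\le C\int w^2\phi^2|\nabla\eta|^2+C\int(\eta w)^2|D\phi|^2+C\int_{|x|<r_j}\eta^2\phi^2\Xi^2 .
\]
By \eqref{w2} and \eqref{poi}, the middle term is at most $CN_1^{-2}\int\phi^2(\eta w)_x^2+C_0\varepsilon^2$. We fix $N_1$ so large that it can be absorbed. Then
\begin{equation}\label{wen}
\int\eta^2\phi^2|Dw|^2\le C\int w^2\phi^2|\nabla\eta|^2+C\int_{|x|<r_j}\eta^2\phi^2\Xi^2+C_0\varepsilon^2 .
\end{equation}

\emph{Step 2: hole filling.} For $\rho\le r_j$ put
\[
H_\rho:=\{(x,y):r_j-\rho<x<r_j,\ |y-y_P|<\rho\},\qquad e(\rho):=\int_{H_\rho\times\R}\phi^2|Dw|^2 .
\]
Taking $\eta\equiv1$ in \eqref{wen} and using \eqref{w1}, we obtain
\[
e(r_j)\le C\,\Xi(P)^2r_j^2m_j+C_0\varepsilon^2 .
\]
Now let $2\rho\le r_j$. Take $\eta=1$ on $H_\rho$ and $\eta=0$ on $\{x<r_j\}\setminus H_{2\rho}$, with $|\nabla\eta|\le C/\rho$. On $H_{r_j}\times\R$ the weight $\phi$ is comparable with a function of $z$ alone. Since $w=0$ at $x=r_j$, Poincar\'e's inequality in the plane domain $H_{2\rho}\setminus\overline{H_\rho}$ applies for a.e. $z$. It bounds the first term on the right of \eqref{wen} by $C(e(2\rho)-e(\rho))$. Hence, for some $\alpha\in(0,\frac12)$,
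\[
e(\rho)\le4^{-\alpha}e(2\rho)+C\,\Xi(P)^2\rho^2m_j+C_0\varepsilon^2 .
\]
Iteration from $\rho=2\ell_j$ up to a radius in $(r_j/2,r_j]$ gives
\begin{equation}\label{hf}
e(2\ell_j)\le Ck_j^{-2\alpha}\,\Xi(P)^2r_j^2m_j+C_0\varepsilon^2 .
\end{equation}

\emph{Step 3: the pointwise estimate.} Let $\Theta^*$ be the supremum of $\Theta_j$ on $T_j(P)$. Then $\Theta^*\le\Theta_j(P)+C\ell_j\Xi(P)$. On this cell $\phi\ge c$, and the subsolution $(v-\Theta^*)_+$ does not exceed $w$. By \eqref{mos} and \eqref{cell},
\[
(v(P)-\Theta^*)_+^2\le Ce(2\ell_j)/m_j .
\]
Now use \eqref{hf} and the bounds $\ell_j\le r_jk_j^{-\alpha}$, $m_j^{-1/2}\le C_02^j$. This proves \eqref{step}.

\emph{Step 4: summation over the layers.} By \eqref{step}, property \eqref{ind} holds for $j+1$ with
\[
A_{i,j+1}:=A_{ij}\big(1+C\mu_ir_jk_j^{-\alpha}\big)\quad(i<j),\qquad A_{j,j+1}:=C_02^j .
\]
Thus
\[
A_{ij}\le C_02^ie^{C\mu_i\tau_i},\qquad \tau_i:=\sum_{j>i}r_jk_j^{-\alpha}=\sum_{j>i}r_j^{1-\alpha}\ell_j^\alpha .
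\]
Condition \eqref{KS} gives $jr_j\to0$. By \eqref{lay}, $\sum_{j\ge J}\ell_j\le2r_J$. So H\"older's inequality yields
\[
\sum_{J\le j<2J}r_j^{1-\alpha}\ell_j^\alpha\le(Jr_J)^{1-\alpha}(2r_J)^\alpha\le C_0J^{-\alpha}.
\]
Summing over dyadic $J$, we see that $\tau_i\to0$. On the set $\{s\ge a/4\}$ we conclude that
\[
v\le\sup_j\Theta_j\le C_0\sum_i2^i\exp\big(-\mu_i(a/4-C\tau_i)\big).
\]
The series converges because $\mu_i/i\to\infty$. Part (a) is proved.

\medskip
{\bf Part (c).} It is enough to take $n=3$. There are $\delta>0$ and arbitrarily small $r$ with $f(r)\le e^{-\delta/r}$. For an integer $\nu\ge1$, let $\lambda_\nu^2$ be the first Dirichlet eigenvalue of $-d^2/dx^2+\nu^2f^2$ on $(-R,R)$. Let $\psi_\nu>0$ be its eigenfunction with unit $L^2$ norm. It is even and nonincreasing in $|x|$, so $\psi_\nu(0)\ge(2R)^{-1/2}$.

For $\nu\le M:=\lfloor1/f(r)\rfloor$, the trial function $\cos(\pi x/2r)$ on $(-r,r)$ gives $\lambda_\nu\le2/r$. Consider the solutions
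\[
u_r:=\sum_{\nu=1}^M\psi_\nu(x)\cosh(\lambda_\nu y)\cos\nu z\quad\text{in }\Omega:=(-R,R)\times(-\tfrac\delta8,\tfrac\delta8)\times(-\pi,\pi).
\]
We have $u_r(0)\ge(2R)^{-1/2}M$ and, by orthogonality, $\|u_r\|_{L^2(\Omega)}\le C(\delta)M^{1/2}e^{\delta/(4r)}$. Since $M\ge e^{\delta/r}-1$, the ratio $u_r(0)/\|u_r\|_{L^2(\Omega)}$ is unbounded.

By \eqref{cac}, the solutions in $L^2(\Omega)$ form a closed subspace. If they were all locally bounded, the closed graph theorem would bound this ratio. The contradiction proves (c). \qed

\section{Proof of Theorem \ref{T2}: decay of the oscillation}

This section proves part (a). Let $n\ge3$, let $\kappa$ be admissible for $r$, and put
\[
G:=(-2r,2r)\times\omega\big(2K\kappa r,\,2K\kappa m(r)\big).
\]
We write $\ell,m,k$ for the values at $r$.

\begin{lemma}\label{L3}
If $v\ge0$ is a solution in $G$, then $v\ge e^{-C\kappa}v(r,0,0)$ on both faces of $\Pi$.
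\end{lemma}

\begin{proof}
Replacing $v$ by $v+\delta$, we may assume $\inf v>0$. Harnack's inequality in a chain of cells gives, for points $P,P'$ of the same plane $x=\pm r$,
\begin{equation}\label{chain}
|\ln v(P)-\ln v(P')|\le C\Big(1+\frac{|y-y'|}\ell+\frac{|z-z'|}m\Big).
\end{equation}
Applied along a whole face, this would cost $C\kappa^2$. We therefore pass through the middle of the box instead.

For $|y_0|\le K\kappa r$ let $\omega_{y_0}:=\{|y-y_0|<r,\ |z|<m\}$. Let $L(y_0)$ be the mean value of $\ln v$ on $(-\frac r2,\frac r2)\times\omega_{y_0}$. Use \eqref{log} with a cut-off equal to $1$ on $(-r,r)\times\omega_{y_0}$ and supported in $\{|x|<r+\ell,\ |y-y_0|<2r,\ |z|<2m\}$. By \eqref{fexp},
\[
\int_{(-r,r)\times\omega_{y_0}}|\partial_x\ln v|^2\le C\frac{|\omega_{y_0}|}{\ell}.
\]
So the means of $\ln v(\pm r,\cdot,\cdot)$ on $\omega_{y_0}$ differ from $L(y_0)$ by at most $C\sqrt k$. With \eqref{chain} we get
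\[
|\ln v(\pm r,y_0,z)-L(y_0)|\le C\kappa\qquad\text{for }|z|\le K\kappa m .
\]

Next take in \eqref{log} a cut-off equal to $1$ on $(-\frac r2,\frac r2)\times\omega_{y_0}$ and supported in $|x|<\frac34r$. There $f\le4m/r$ by \eqref{fexp}, so we can arrange $|D\phi|\le C/r$. It follows that $|\nabla L|\le C/r$. Hence the oscillation of $L$ is at most $C\kappa$, and the lemma follows.
\end{proof}

Under the hypothesis of part (a) we have $Y(r)/r=o(\ln\ln\frac1r)$. In particular, solutions are locally bounded by Theorem \ref{T1}(b). Moreover, for each fixed $\varepsilon>0$ the number $\kappa(r):=\varepsilon\ln\ln\frac1r$ is admissible for all small $r$. Write $G(r)$ and $\Pi'(r)$ for the corresponding boxes.

Let $u$ be a solution. One of the functions $u-\inf_{G(r)}u$ and $\sup_{G(r)}u-u$ is at least $\frac12\osc_{G(r)}u$ at the point $(r,0,0)$. Apply Lemma \ref{L3} to it, and then Lemma \ref{L2}. This gives
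\[
\osc_{\Pi'(r)}u\le\big(1-\tfrac38e^{-C\kappa(r)}\big)\osc_{G(r)}u .
\]
For small $r$ we have $\kappa(r/8)\le2\kappa(r)$ and $m(r/8)\le m(r)/8$, so $G(r/8)\subset\Pi'(r)$. Choose $\varepsilon=1/C$. Then
\[
\sum_ie^{-C\kappa(8^{-i})}=\sum_i(i\ln8)^{-1}=\infty ,
\]
and therefore $\osc_{G(8^{-i})}u\to0$. The same argument applies at every point of $\{x=0\}$. Part (a) is proved.

\section{Proof of Theorem \ref{T2}: a discontinuous solution}

We prove part (b) for $n=3$. For $n>3$ one adds variables on which nothing depends. Put $\beta:=p+1\ge2$. In this section constants depend only on $\beta$.

We shall construct a function $\Phi$ and a flux $J$ with nonpositive divergence, and then find a matrix $B$ with $BD\Phi=J$. This makes $\Phi$ a barrier.

\emph{Step 1: the barrier.} For small $r$ let
\[
\Omega:=\{|x|<r,\ |y|<r,\ |z|<m(r)\},\qquad \Omega^+:=\Omega\cap\{x>0\}.
\]
In $\Omega^+$ define
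\[
\xi:=m^{-1}(|z|),\qquad t:=\max(x,\xi),\qquad h:=t-x+\ell(t)>0 .
\]
Introduce polar coordinates $h=\rho\cos\theta$, $y=\rho\sin\theta$, $|\theta|<\frac\pi2$, and put
\[
\Phi:=\Big(\frac\rho t\Big)^\beta+g(t),\qquad g(t):=\int_t^r\frac{\ell(\tau)^{\beta-1}}{\tau^\beta}\,d\tau,\qquad b:=\frac{\rho^{\beta-1}}{t^\beta}.
\]
The function $\Phi$ is locally Lipschitz in $\Omega^+$. By \eqref{Dk} and \eqref{F} we may take $r$ so small that $g\le\frac14$, $k\ge5\beta$, and $\ell'$ is as small as we need. Then
\begin{equation}\label{axis}
\Phi(x,0,0)=k(x)^{-\beta}+g(x)\le\tfrac12,\qquad \Phi>1\ \text{ outside }O:=\{\rho<t\}.
\end{equation}
The surface $|z|=m(x)$ divides $O$ into the parts $O_1=O\cap\{|z|<m(x)\}$ and $O_2=O\cap\{|z|>m(x)\}$.

\emph{Step 2: the flux in $O_1$.} Here $t=x$ and $h=\ell(x)$, so
\[
D\Phi=b\Big(\beta\ell'\cos\theta-\beta\frac\rho x-\cos^{\beta-1}\theta,\ \ \beta\sin\theta,\ \ 0\Big).
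\]
Define
\[
J:=b\Big(-5\beta,\ \ \sin\theta,\ \ -2\beta\frac z{m(x)}\Big).
\]
If $\ell'$ is small enough, then
\[
J\cdot D\Phi\ge b^2\big(5\beta\cos^{\beta-1}\theta+\beta\sin^2\theta-5\beta^2\ell'\big)\ge cb^2 .
\]
Since $\ell'\ge0$ we have $b_x\ge-\beta b/x$. Since $\rho\ge\ell$,
\[
\partial_y(b\sin\theta)=\frac b\rho\big(1+(\beta-2)\sin^2\theta\big)\le(\beta-1)\frac b\ell .
\]
Using $f/m=1/\ell$ and $k\ge5\beta$, we obtain
\[
\dv(SJ)\le\frac b\ell\Big(\frac{5\beta^2}k+\beta-1-2\beta\Big)\le0 .
\]

\emph{Step 3: the flux in $O_2$.} Here $t=\xi(z)$, and $\partial_x=-\partial_h$ for fixed $z$. Thus
\[
D\Phi=b\big(-\beta\cos\theta,\ \beta\sin\theta,\ d\big),\qquad
d=\frac{f(x)\operatorname{sgn}z}{m'(\xi)}\Big(\beta(1+\ell'(\xi))\cos\theta-\beta\frac\rho\xi-\frac{\ell(\xi)^{\beta-1}}{\rho^{\beta-1}}\Big).
\]
We have $|d|\le C$, because $f(x)\le f(\xi)\le m'(\xi)$ and $\ell(\xi)\le\rho<\xi$. Define
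\[
J:=b\big(-\cos\theta-\beta\theta\sin\theta,\ \ \sin\theta-\beta\theta\cos\theta,\ \ 0\big).
\]
Then $J\cdot D\Phi=\beta b^2$. In the $(h,y)$-plane, $J$ is the field $\xi^{-\beta}\rho^{\beta-1}(e_\rho-\beta\theta e_\theta)$. Its divergence equals $\xi^{-\beta}\rho^{\beta-2}(\beta-\beta)=0$. So $\dv(SJ)=0$ in $O_2$.

\emph{Step 4: the interface.} On $|z|=m(x)$ the normal $\mathbf n=(m',0,-\operatorname{sgn}z)$ points into $O_1$. The functions $b$ and $\theta$ are continuous across this surface. Since $f\le m'$,
\begin{align*}
(SJ)|_{O_1}\cdot\mathbf n&=-5\beta bm'+2\beta bf\le-3\beta bm',\\
(SJ)|_{O_2}\cdot\mathbf n&=-bm'(\cos\theta+\beta\theta\sin\theta)\ge-3\beta bm'.
\end{align*}
So the surface part of $\dv(SJ)$ is nonpositive as well. Hence $\dv(SJ)\le0$ in $O$ in the sense of distributions.

\emph{Step 5: the matrix.} Almost everywhere in $O$ we have $|J|+|D\Phi|\le Cb$ and $J\cdot D\Phi\ge cb^2$. Put
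\[
B:=I-\frac{D\Phi\otimes D\Phi}{|D\Phi|^2}+\frac{J\otimes J}{J\cdot D\Phi}\quad\text{in }O,\qquad B:=I\quad\text{in }\Omega^+\setminus O .
\]
In $O$ this symmetric matrix is positive definite and satisfies $BD\Phi=J$. It depends continuously on the pair $(D\Phi/b,J/b)$, which ranges over a compact set. So \eqref{ell} holds with $\Lambda=\Lambda(\beta)$.

By Steps 2--4, $\Phi$ is a supersolution in $O$. In view of \eqref{axis}, the function $w:=(1-\Phi)_+$ is a subsolution in $\Omega^+$. Extend $B$ to $\Omega$ so that $\En$ is invariant under the reflection $x\mapsto-x$. Extend $w$ as an odd function of $x$.

\emph{Step 6: the solution.} In $O$ we have $x>\ell(t)$. So $w$ vanishes near every point of $\{x=0\}$ except the origin, and $w$ is locally Lipschitz away from the origin. Also $|y|<t$ and $|Dw|\le C/t$ in $O$. Since $\xi\ge|z|$,
\[
\int_O|Dw|^2\le C\int_{-m(r)}^{m(r)}\int_0^r\frac{dx\,dz}{\max(x,\xi)}\le C\int_{-m(r)}^{m(r)}\Big(1+\ln\frac r{|z|}\Big)dz<\infty .
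\]
As $w$ is bounded, a cut-off at the origin shows that $w\in W(\Omega)$.

By \eqref{poi}, the form $\En$ is coercive on $W_0(\Omega)$. So there is a unique solution $u$ in $\Omega$ with $u-w\in W_0(\Omega)$. It satisfies $|u|\le1$, and it is odd in $x$ by uniqueness. Approximating $u-w$ by odd smooth functions, we see that its restriction to $\Omega^+$ lies in $W_0(\Omega^+)$.

Testing with $(w-u)_+$ in $\Omega^+$ now gives $u\ge w$ there. By \eqref{axis}, $u(x,0,0)\ge\frac12$ for $0<x<r$. By oddness, $u(-x,0,0)\le-\frac12$. \qed

\section{Equations in the plane: proof of Theorem \ref{T3}}

Now $n=2$ and $\kappa=1$, so $\Pi=\{|x|<r,\ |z|<Km\}$. Again $\ell,m,k$ denote the values at $r$. The main point is to compare the values of a solution at $(r,0)$ and $(-r,0)$ with a loss of exactly one power of $k$.

\begin{lemma}\label{L4}
Let $v\in W(\Pi)$ be a nonnegative supersolution with $v\ge1$ on one face of $\Pi$. Then there is a set $Z\subset(-m,m)$ with $|Z|\ge\frac32m$ such that $v\ge c_1$ on $(-\frac r2,\frac r2)\times Z$, where $c_1=c_1(\Lambda)>0$.
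\end{lemma}

\begin{proof}
Let the face be $x=r$. Let $\psi$ be the solution with $\psi-\frac{x+r}{2r}\in W_0(\Pi)$. Then $0\le\psi\le1$, and $\int_\Pi|D\psi|^2\le\Lambda^2Km/r$ by Dirichlet's principle. Lemma \ref{L2} gives $v\ge\psi-\frac14$ for $|z|<m$.

Outside a set of $z$ of measure $m/4$ we have $\int\psi_x^2dx\le4\Lambda^2K/r$. Put $\varepsilon=(16\Lambda^2K)^{-1}$. For such $z\in(-m,m)$ we get $\psi((1-\varepsilon)r,z)\ge\frac12$, and so $v((1-\varepsilon)r,z)\ge\frac14$.

Use \eqref{log} with a cut-off equal to $1$ on $\{|x|\le(1-\varepsilon)r,\ |z|\le m\}$ and supported in $\{|x|<(1-\frac\varepsilon2)r,\ |z|<2m\}$. By \eqref{fexp} we can arrange $|D\phi|\le C/r$, so the right-hand side is at most $Cm/r$. Let $\delta\downarrow0$ and use monotone convergence. Outside a second set of $z$ of measure $m/4$, the oscillation of $\ln(v+\delta)$ on the segment $|x|\le(1-\varepsilon)r$ is then at most $C$ for all $\delta$. This gives the assertion.
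\end{proof}

Put $G_r:=\{|x|<r+\ell,\ |z|<(K+1)m\}$.

\begin{lemma}\label{L5}
If $v\in W(G_r)$ is a nonnegative solution, then $v\ge c\,k^{-1}v(r,0)$ in $\Pi'$.
\end{lemma}

\begin{proof}
Let $S^\pm:=\{r\le\pm x\le r+\ell/4,\ |z|\le Km\}$. By Harnack's inequality, $v$ is comparable with $v(\pm r,0)$ on $S^\pm$. We may assume that $\inf_{S^+}v=1$.

For a measurable set $X\Subset G_r$, let $U_X$ minimize $\En(U,U)$ among the functions $U\in W_0(G_r)$ with $U\ge1$ a.e. on $X$. Then $0\le U_X\le1$, and
\begin{equation}\label{var}
\En(U_X,\varphi)\ge0\quad\text{for all }\varphi\in W_0(G_r)\text{ with }\varphi\ge0\text{ on }X .
\end{equation}
The function $V:=U_{S^-}$ is a supersolution. Comparison with a cut-off gives $\En(V,V)\le Cm/\ell$.

Apply Lemma \ref{L4} to both $v$ and $V$. We obtain a set $X=(-\frac r2,\frac r2)\times Z$ with $|Z|\ge m$ on which $v\ge c_1$ and $V\ge c_1$. Let $U:=U_X$. Integration along horizontal lines gives $\En(U,U)\ge m/(\Lambda r)$.

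Put $M:=\sup_{S^-}U$. Use \eqref{var} for $U$ with $\varphi=V-c_1U$, and for $V$ with $\varphi=MV-U$. This gives
\[
c_1\En(U,U)\le\En(U,V)\le M\,\En(V,V),
\]
and therefore $M\ge c\ell/r=c/k$.

The function $\varphi=(c_1U-v)_+$ lies in $W_0(G_r)$ and vanishes on $X$. So $\En(U,\varphi)=0=\En(v,\varphi)$, which forces $\varphi=0$. Thus $v\ge c_1U$, and $\sup_{S^-}v\ge c/k$. By Harnack's inequality, $v\ge c/k$ on both faces of $\Pi$. Lemma \ref{L2} completes the proof.
\end{proof}

Take $z_0=0$. The solution $u$ is bounded by Theorem \ref{T1}(b). By \eqref{lay} we have $G_{r_{j+2}}\subset\{|x|<r_j,\ |z|<\frac12Km_j\}$ and $\ln(r_j/r_{j+2})\le2/k_j$. Apply Lemma \ref{L5}, with $r_j$ in place of $r$, to $u-\inf u$ or to $\sup u-u$. Whenever $G_{r_j}\subset Q(r)$, we get
\[
\osc_{G_{r_{j+2}}}u\le\Big(1-\frac c{k_j}\Big)\osc_{G_{r_j}}u\le\Big(\frac{r_{j+2}}{r_j}\Big)^{c/2}\osc_{G_{r_j}}u .
\]
Fix $j_0\ge2$ with $2^{j_0}\ge K+1$. Then $G_{r_j}\subset Q(r)$ for $j\ge j_0$, and $r_{j_0}\ge0.9^{j_0}r$. Also $Q(\rho)\subset G_{r_j}$ for $\rho\le r_j$. Multiplying the inequalities for $j=j_0,j_0+2,\dots$ proves Theorem \ref{T3} with $\alpha=c/2$. \qed

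\medskip
The first two examples below prove Corollary \ref{Cor}. In each example \eqref{F} is checked by differentiation.

\medskip
{\bf Example 1.} For $f=\exp(-|x|^{-\sigma})$ we have $k=\sigma x^{-\sigma}$, so \eqref{Dk} holds with $p=1$. If $n\ge3$ and $\sigma<1$, all solutions are locally bounded, but some are discontinuous. If $n=2$, then for every $\sigma>0$ Theorem \ref{T3} gives $|u(0,z)-u(0,0)|=O\big(|\ln|z||^{-\alpha/\sigma}\big)$.

\medskip
{\bf Example 2.} For $f_{1,\sigma}$ we have $k=(1+\sigma)\ln^\sigma\frac1x$, so \eqref{Dk} holds when $p\sigma>1$. For $f_{i,\sigma}$ with $i\ge2$ we have $k\sim(\ln^{(i)}\frac1x)^\sigma$. Hence Theorem \ref{T2}(a) applies if $i\ge3$, or if $i=2$ and $\sigma<1$.

\medskip
{\bf Example 3.} Let $f=\exp\big(-|x|^{-1}\ln^{-\sigma}\frac1{|x|}\big)$. This function is flatter than every $\exp(-|x|^{-s})$ with $s<1$. By Theorem \ref{T1}, solutions are locally bounded for all $\sigma>0$ if $n=3$, and for $\sigma>1$ in every dimension.

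\end{document}
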